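\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bD}{\mathbf D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fK}{\mathfrak K}
\newcommand{\cN}{\mathcal N}
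\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\ug}{\underline{\mathfrak g}_1}
\newcommand{\uN}{\underline{\mathcal N}}
\newcommand{\uO}{\underline{\mathcal O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\IND}{\mathbf{Ind}}

\title[A derived decomposition for graded Lie algebras]{A Derived Decomposition for Equivariant $D$-modules on Cyclically Graded Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gunningham decomposed the derived category of adjoint equivariant $D$-modules on a reductive Lie algebra according to cuspidal data. We extend his theorem to the degree one piece of an arbitrary cyclically graded reductive Lie algebra. The indecomposable summands are indexed by the cuspidal supports of Lusztig and Yun, modulo a linkage relation which is read off from the cohomology of finitely many Hessenberg varieties. For inner gradings whose order is prime to the bad primes and to the component group of the center, the relation is trivial and the blocks are again indexed by cuspidal data. For stable gradings of simple Lie algebras, and for all inner gradings of $\mathfrak{sl}_n$, a block is determined by its central character. In particular, the Lusztig--Yun decomposition does not always extend beyond the nilpotent cone.
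\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $G$ be a connected complex reductive group and $\theta$ an automorphism of $G$ with $\theta^m=1$. Put $\zeta=e^{2\pi i/m}$, let $\fg_n$ be the $\zeta^n$-eigenspace of $\theta$ on $\fg$, and let $K=(G^\theta)^\circ$. We study the derived category $\bD(\ug)$ of all $D$-modules on the stack $\ug=\fg_1/K$. For $m=2$ these are the equivariant $D$-modules on the tangent space of a symmetric space. For $m=1$ the stack is the adjoint quotient, and the main theorem of Gunningham's paper \cite{G2} is an orthogonal decomposition
\begin{equation}\label{eq:gunningham}
\bD(\fg/G)\simeq\bigoplus_{(L,\cE)}\bD(\fg/G)_{(L,\cE)}.
\end{equation}
The sum runs over conjugacy classes of \emph{cuspidal data}: $L$ is a Levi subgroup and $\cE$ is an irreducible cuspidal local system on a nilpotent orbit of $L$ \cite{L84}. We will determine the blocks of $\bD(\ug)$ for every $\theta$.

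A rational cocharacter $\lambda$ of $K$ defines subspaces $\fm_n=\fg_n^{\lambda=n}$ for $n\in\Z$. Their sum is the Lie algebra of a connected reductive subgroup $M$, and $M_0=Z_K(\lambda)$ has an open orbit $\mathring\fm_1$ in $\fm_1$. A \emph{cuspidal support} consists of a $\Z$-graded subalgebra $\fm_\ast$ of this form and an irreducible cuspidal local system $\cE$ on the nilpotent $M$-orbit containing $\mathring\fm_1$. The set $\fT$ of their $K$-conjugacy classes is finite. Lusztig and Yun \cite{LY} proved that it indexes an orthogonal decomposition of the constructible complexes with \emph{nilpotent} support.

Away from the nilpotent cone, different cuspidal supports can interact. Given $y\in\fg_1$ and a cocharacter $\lambda$ defining a cuspidal support, consider the Hessenberg variety
\[
\cH^\lambda_y=\{k\in K\mid k^{-1}y\in\mathring\fm_1+\fg_1^{\lambda<1}\}/K^{\lambda\le0}.
\]
It carries a local system pulled back from $\cE$. The component group $A(y)=\pi_0(K_y)$ of the stabilizer acts on $H^\ast_c(\cH^\lambda_y,\cE)$. Let $A^\flat(y)\subseteq A(y)$ be the subgroup acting trivially on $H^\ast(BK_y^\circ)$.

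\begin{definition*}
Two classes $\xi,\xi'\in\fT$ are \emph{directly linked} if, for some $y\in\fg_1$ and some $\lambda,\lambda'$ defining them, $H^\ast_c(\cH^\lambda_y,\cE)$ and $H^\ast_c(\cH^{\lambda'}_y,\cE')$ share an irreducible representation of $A^\flat(y)$. \emph{Linkage} is the equivalence relation that this generates.
\end{definition*}

Only finitely many triples $(y,\lambda,\lambda')$ need to be tested (Remark \ref{rem:finite}).

\begin{maintheorem}\label{thmA}
For every $(G,\theta)$ there is an orthogonal decomposition
\[
\bD(\ug)\simeq\bigoplus_\beta\bD(\ug)_\beta,
\]
where $\beta$ runs over the linkage classes in $\fT$. Each summand is nonzero and indecomposable. The constructible complexes with nilpotent support in $\bD(\ug)_\beta$ form the sum of the Lusztig--Yun blocks indexed by $\xi\in\beta$.
\end{maintheorem}

Our other results compute the linkage relation. Call $m$ \emph{rather good} for $G$ if it is prime to the bad primes of $G$ and to $|Z(G)/Z(G)^\circ|$. For instance, every odd $m$ is rather good for the symplectic and spin groups.

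\begin{maintheorem}\label{thmB}
Suppose that $\theta$ is inner and $m$ is rather good. Then distinct cuspidal supports are never linked, and there is an orthogonal decomposition into indecomposable summands
\[
\bD(\ug)\simeq\bigoplus_{(L,\cE)}\bD(\ug)_{(L,\cE)}.
\]
Here $(L,\cE)$ runs over the $K$-conjugacy classes of cuspidal data for $G$ such that $Z(L)^\circ\subseteq K$ and the orbit carrying $\cE$ meets $\fg_1$.
\end{maintheorem}

For $m=1$ the hypotheses and the conditions on $(L,\cE)$ are vacuous. We recover \eqref{eq:gunningham}, by a proof which does not use the decompositions of \cite{G1,G2}, and we find that it admits no refinement. For $G=Sp_{2n}$ and $m$ odd, there is one block for each $k\ge0$ such that $\fg_1$ contains a nilpotent element of Jordan type $(2k,\dots,4,2,1,\dots,1)$.

One might hope that $\fT$ always indexes the blocks. This is false, and the opposite extreme occurs. A grading is called \emph{stable} if $\fg_1$ contains a semisimple element with finite stabilizer in $K$. Split symmetric pairs are examples.

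\begin{maintheorem}\label{thmC}
Suppose that $G$ is quasi-simple and the grading is stable. Then the blocks of $\bD(\ug)$ are in bijection with the characters of $Z(G)\cap K$.
\end{maintheorem}

\begin{maintheorem}\label{thmD}
For any inner grading of $SL_n$, two cuspidal supports are linked if and only if they have the same central character.
\end{maintheorem}

Theorem \ref{thmC} implies that the conclusion of Theorem \ref{thmB} fails at every bad prime of $G_2$, $F_4$ and $E_8$ (Section \ref{sec:sharp}). For gradings not covered by Theorems \ref{thmB}--\ref{thmD}, we have the finite criterion of Theorem \ref{thmA} but no closed formula for the linkage classes. We do not give a graded version of the monadic description of the blocks in \cite{G2}.

The proof of \eqref{eq:gunningham} in \cite{G2} rests on the exactness of parabolic restriction, and on the fact that cuspidal objects have nilpotent support modulo the center. Both properties fail for graded Lie algebras. We use instead the degeneration of $\fg_1$ to the product of its nilpotent cone with $\fg_1/\!/K$. Nearby cycles for this family are exact and kill no nonzero complex, and hyperbolic localization identifies the Lusztig--Yun blocks in which they land. This decomposes the constructible category. We reach arbitrary $D$-modules by applying that result to the kernel of the identity functor.

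\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} collects what we need about sheaves on a single orbit and about spiral induction.
\item Section \ref{sec:degeneration} studies the degeneration and decomposes the constructible category.
\item Section \ref{sec:blocks} proves Theorem \ref{thmA}, and Section \ref{sec:good} proves Theorem \ref{thmB}.
\item Section \ref{sec:linked} proves Theorems \ref{thmC} and \ref{thmD}.
\end{itemize}

\subsection{Related work}
For $m=1$, the derived category of the nilpotent cone was decomposed by Rider and Russell \cite{RR}, following Lusztig \cite{L84}. Gunningham removed the support condition \cite{G1,G2}. Lusztig \cite{L95} and Lusztig--Yun \cite{LY} kept the support condition and introduced a grading, and Liu \cite{Liu} described their blocks by degenerate double affine Hecke algebras. Theorem \ref{thmA} allows a grading and arbitrary supports simultaneously. The results of \cite{L95,LY} are inputs to our proof.

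Nearby cycles from a single fiber of $\fg_1\to\fg_1/\!/K$ to the nilpotent cone go back to Grinberg \cite{Gr}. They are used to construct character sheaves in \cite{VX,LTVX}. The idea of combining them with hyperbolic localization along spirals appears in the adjunction formula of Liu, Tsai, Vilonen and Xue \cite{LTVX}, which concerns certain clean local systems on one orbit. Proposition \ref{prop:detect} is a qualitative counterpart, valid for all constructible complexes and for all fibers at once. Linkage is analogous to Lanard's $(d,1)$-series \cite{La}, which describe unipotent $\ell$-blocks of $p$-adic groups. We do not use this analogy in the proofs.

\subsection{Example: $SL_2$}
Take $G=SL_2$ and $m=2$, with $K$ the diagonal torus. Then $\fg_1$ is a plane with coordinates $u,v$, and its nilpotent cone is $uv=0$. There are three cuspidal supports. The first has $M=K$. The other two have $M=G$, and correspond to the nontrivial equivariant local systems on the two punctured axes. For these two, the groups $H^\ast_c(\cH^\lambda_y,\cE)$ are the stalks of the Kummer sheaves $u^{1/2}$ and $v^{1/2}$. On the orbit $uv=1$ both give the sign character of the stabilizer $\{\pm1\}$. So these supports are linked, and the three Lusztig--Yun blocks merge into two blocks of $\bD(\ug)$.

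\subsection{Notation and conventions}
\begin{itemize}
\item For a quotient stack $X$, $\bD(X)$ is the dg category of $D$-modules \cite{DG}. Its subcategory $\bD_c(X)$ of bounded complexes with regular holonomic cohomology is identified with the constructible derived category with complex coefficients.
\item An underline denotes the stack quotient by $K$. We put $\Hom^\bullet(F,F')=\bigoplus_n\Hom(F,F'[n])$, and we omit overall shifts when they play no role.
\item A \emph{constituent} of a complex is a simple subquotient of its perverse cohomology. An orthogonal summand of $\bD_c(X)$ contains the constituents of its objects, because the projection onto it is a summand of the identity functor.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Graded Lie algebras}
The following facts are due to Vinberg \cite{Vi}. The quotient $\fc=\fg_1/\!/K$ is an affine space. The map $\pi:\fg_1\to\fc$ is flat, and each fiber is a finite union of orbits. The fiber $\cN=\pi^{-1}(0)$ is the set of nilpotent elements of $\fg_1$. The Jordan parts $y_s,y_n$ of $y\in\fg_1$ lie in $\fg_1$, and the fiber through a semisimple element $x$ is
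\begin{equation}\label{eq:fiber}
K\times^{K_x}\bigl(x+(\cN\cap\fg_x)\bigr),
\end{equation}
where $\fg_x$ is the centralizer of $x$. Finally, $Ky$ is open in $Gy\cap\fg_1$. In particular, the orbit of a regular nilpotent element of $\fg$ lying in $\fg_1$ is open in $\cN$.

Each $e\in\cN$ belongs to an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\fg_0$ and $f\in\fg_{-1}$, and $A(e)=\pi_0(Z_K(e,h))$; see \cite[2.3]{LY}. We also regard $h$ as a cocharacter. Let $z\in\Gm$ act on $\fg_1$ by $z^{-2}$. Since $(h(z),z)$ fixes $e$, equivariant local systems on nilpotent orbits are $K\times\Gm$-equivariant.

\subsection{Types}
Let $j:\cO\hookrightarrow\fg_1$ be the orbit of $y$. Irreducible local systems on $\uO=pt/K_y$ are irreducible representations of $A(y)$, and
\[
\Hom^\bullet(\tau,\tau')=\Hom_{A(y)}\bigl(\tau,\tau'\otimes H^\ast(BK_y^\circ)\bigr).
\]
The group $A(y)/A^\flat(y)$ acts faithfully on the polynomial ring $H^\ast(BK_y^\circ)$, so all of its irreducible representations occur there. Hence $\Hom^\bullet(\tau,\tau')\ne0$ exactly when the restrictions of $\tau$ and $\tau'$ to $A^\flat(y)$ have a common summand. By Clifford theory this is an equivalence relation. We call its classes the \emph{types} on $\cO$.

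Thus $\bD_c(\uO)$ is an orthogonal sum indexed by types. So is $\bD_c(\uO\times B)$ for any quotient stack $B$, since this category is generated by external products. For $F\in\bD_c(\ug)$, let $\Pi^\ast(F)$ be the set of types occurring in $j^\ast F$ as $\cO$ runs over all orbits. Define $\Pi^!(F)$ in the same way using $j^!F$. By adjunction,
\begin{equation}\label{eq:type}
t\in\Pi^\ast(F)\iff\Hom^\bullet(F,j_\ast\tau)\neq0\text{ for some }\tau\in t.
\end{equation}
Let $\overline{\mathbb D}$ be Verdier duality followed by complex conjugation of coefficients. A representation of a finite group is isomorphic to its conjugate dual, so $\Pi^\ast(F)=\Pi^!(\overline{\mathbb D}F)$.

\begin{lemma}\label{lem:disjoint}
If $\Pi^\ast(F)\cap\Pi^!(F')=\emptyset$, then $\Hom^\bullet(F,F')=0$.
\end{lemma}

\begin{proof}
Let $R$ be the direct image of $R\mathcal{H}om(F,F')$ under $\ug\to\fc$. Its costalk at $a\in\fc$ is $R\Hom(i_a^\ast F,i_a^!F')$, where $i_a$ is the inclusion of $\pi^{-1}(a)$. This vanishes, as one sees by filtering the fiber by its finitely many orbits. The complex $R$ is bounded below. It is computed by a spectral sequence from $H^\ast(BK)$ and the non-equivariant direct image, so all its cohomology sheaves are constructible for one finite stratification. Considering a stratum which is open in the support gives $R=0$.
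\end{proof}

\begin{lemma}\label{lem:generic}
Every irreducible $K$-stable subvariety of $\fg_1$ has a smooth, dense, open, $K$-stable subset $Y$ with the following property. The pairs $(y,t)$, with $y\in Y$ and $t$ a type on $Ky$, form a finite covering $\widetilde Y\to Y$. The types of an equivariant local system on $Y$ form a union of connected components of $\widetilde Y$, and a single component if the local system is irreducible.
\end{lemma}

\begin{proof}
By spreading out from the generic point, choose $Y$ so that the stabilizer group scheme is smooth, its component group is finite \'etale, and its identity component is an extension of a reductive group scheme by a unipotent one. These conditions are local and $K$-invariant. Then $A(y)$ and $H^\ast(BK_y^\circ)$ vary in local systems on $Y$, and therefore so do $A^\flat(y)$ and the set of types. The action of $A(y)$ on the stalks of an equivariant local system is locally constant. So its types form an open and closed subset of $\widetilde Y$, and it splits according to the components of $\widetilde Y$. The summands are equivariant because $K$ is connected.
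\end{proof}

\subsection{Spiral induction}
Let $\lambda$ define a cuspidal support $\xi=(\fm_\ast,\cE)$. We use two results of Lusztig \cite{L95}, as stated in \cite[1.2, 1.7, 1.8(b)]{LY}.
\begin{enumerate}
\item[(L1)] There is a triple $(e,h,f)$ in $\fm$ with $e\in\mathring\fm_1$ such that $\fm_n$ is the $2n$-eigenspace of $h$ on $\fm$. The restriction of $\cE$ to $\mathring\fm_1$ is irreducible, and its $!$- and $\ast$-extensions to $\fm_1$ agree. We denote the resulting simple perverse sheaf by $C$.
\item[(L2)] Suppose that $M$ is a Levi subgroup of a connected reductive group $H$, that $h$ has even eigenvalues on $\fh$, and that $\fh$ is graded by $h/2$. Then the parabolic induction of $C$ from $\fm_1$ to $\fh_1$ is a sum of shifts of one simple perverse sheaf with support $\fh_1$.
\end{enumerate}
By (L1), $\lambda=h/2+\nu$ with $\nu$ a rational cocharacter of $Z(M)^\circ$, and $C$ is $M_0\times\Gm$-equivariant. Let $\rho$ be the representation of $\pi_0(Z_{M_0}(e))$ given by $C$. The element $e$ is distinguished in $\fm$ \cite[2.8]{L84}, so $Z_{M_0}(e)^\circ=Z(M)^\circ$ and $\rho$ is alone in its type. By cleanness, for $F\in\bD_c(\fm_1/M_0)$ we have
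\begin{equation}\label{eq:clean}
\Hom^\bullet(F,C)\ne0\iff\rho\text{ occurs in }F_e\iff\Hom^\bullet(C,F)\ne0.
\end{equation}

Put $\fu^+=\fg_1^{\lambda>1}$, $\fu^-=\fg_1^{\lambda<1}$, $P^+=K^{\lambda\ge0}$ and $P^-=K^{\lambda\le0}$. In the diagram
\[
\fm_1/M_0\xleftarrow{\ q^\pm\ }(\fm_1+\fu^\pm)/P^\pm\xrightarrow{\ p^\pm\ }\ug
\]
the map $q^\pm$ is smooth and $p^\pm$ is proper. Up to shifts, the \emph{spiral induction} $p^\pm_\ast q^{\pm\ast}$ has left adjoint $q^\pm_!p^{\pm\ast}$ and right adjoint $q^\pm_\ast p^{\pm!}$. Set
\[
I_\lambda^\pm=p^\pm_\ast q^{\pm\ast}C.
\]
These are $K\times\Gm$-equivariant complexes, semisimple by the decomposition theorem. The complex $I^+_\lambda$ is supported on $\cN$. The stalk of $I^-_\lambda$ at $y$ is $H^\ast_c(\cH^\lambda_y,\cE)$.

\begin{theorem}[Lusztig--Yun {\cite[Theorem 0.6 and \S7]{LY}}]\label{thm:LY}
There is an orthogonal decomposition $\bD_c(\uN)=\bigoplus_{\xi\in\fT}\bD_c(\uN)_\xi$ with nonzero summands. The summand for $\xi$ is generated by the simple summands of the complexes $I^+_\lambda$ with $\lambda$ defining $\xi$.
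\end{theorem}

In \cite{LY} the group is semisimple and simply connected; the formulation above is the one used in \cite{LTVX}. One passes between them using the cover $Z(G)^\circ\times G_{sc}\to G$. It replaces $K$ by a finite central extension, and pullback identifies each of our categories with the summand on which the kernel acts trivially.

As $\cN$ has finitely many orbits, $\bD_c(\uN\times B)$ is generated by external products for any variety $B$. So it inherits a decomposition, which we write as $F=\bigoplus_\xi F_\xi$.

For $\xi\in\fT$ and a type $t$, define
\[
\Pi_\xi=\bigcup_{\lambda\text{ defining }\xi}\Pi^\ast(I^-_\lambda),\qquad X(t)=\{\xi\in\fT\mid t\in\Pi_\xi\}.
\]
Two supports are directly linked exactly when they lie in a common $X(t)$. Hence the sets $\Pi_\beta=\bigcup_{\xi\in\beta}\Pi_\xi$, for distinct linkage classes $\beta$, are disjoint. The sets $X(t)$ are unchanged by passing to the cover above. If $(G,\theta)$ is a direct product, then cuspidal supports, types and the sets $X(t)$ are products of those of the factors, since each $I^-_\lambda$ is an external product.

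\begin{remark}\label{rem:finite}
For fixed $\fm_\ast$ there are only finitely many pairs $(P^-,\fu^-)$, so there are finitely many complexes $I^-_\lambda$ in all. Stratify $\fg_1$ by subvarieties as in Lemma \ref{lem:generic} on which these complexes have locally constant cohomology. To compute linkage it suffices to test one point of each stratum.
\end{remark}

\subsection{Hyperbolic localization}
Suppose that $\Gm$ acts linearly on a vector space $W$. Let $p^\pm$ be the inclusions of $W^{\ge0}$ and $W^{\le0}$, and $q^\pm$ their projections to $W^0$. Braden's theorem \cite{Br} gives a natural isomorphism
\[
q^+_!p^{+\ast}F\cong q^-_\ast p^{-!}F
\]
for constructible complexes $F$ which are equivariant up to a rank one local system on $\Gm$. In particular, this functor preserves purity.

Keep $\lambda$ and $e$ as above. For a sufficiently divisible $N>0$, the cocharacter $\mu=(2N\lambda,N)$ of $K\times\Gm$ fixes $\fm_1$, has positive weights on $\fu^+$, and has negative weights on $\fu^-$. Choose a finite subgroup $\Gamma\subseteq Z_{M_0}(e)$ which meets every component. For a variety $B$ and $F\in\bD_c(\ug\times B)$, define objects of $\bD_c(B)$ by
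\[
r^+_\lambda(F)=(\mathrm{pr}_!\,k_+^\ast F)^\rho,\qquad r^-_\lambda(F)=(\mathrm{pr}_\ast\,k_-^!F)^\rho .
\]
Here $k_\pm$ is the inclusion of $(e+\fu^\pm)\times B$, $\mathrm{pr}$ is its projection to $B$, and the superscript denotes the $\rho$-isotypic part for $\Gamma$.

\begin{lemma}\label{lem:r}
\begin{enumerate}
\item If $F$ is supported on $\cN\times B$, then $F_\xi=0$ if and only if $r^+_\lambda(F)=0$ for all $\lambda$ defining $\xi$.
\item If $B$ is a point, then $r^-_\lambda(F)=0$ if and only if $\Hom^\bullet(I^-_\lambda,F)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit of $e$ is open in $\fm_1$. So for $M_0$-equivariant complexes on $\fm_1\times B$, the $\ast$- and $!$-restrictions to $\{e\}\times B$ agree up to shift. By base change, $r^+_\lambda(F)$ and $r^-_\lambda(F)$ are the $\rho$-parts of the restrictions of $q^+_!p^{+\ast}F$ and $q^-_\ast p^{-!}F$. Now (2) follows from adjunction and \eqref{eq:clean}. In the same way, $r^+_\lambda(F)=0$ if and only if $\Hom^\bullet(F,I^+_\lambda\boxtimes F')=0$ for all $F'\in\bD_c(B)$. Theorem \ref{thm:LY} then gives (1).
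\end{proof}

\section{Degeneration to the Nilpotent Cone}\label{sec:degeneration}

\subsection{Nearby cycles over the whole quotient}
Consider the closed embedding
\[
\iota:\fg_1\times\Gm\hookrightarrow\fg_1\times\fc\times\Gm,\qquad(y,s)\mapsto(sy,\pi(y),s).
\]
For a closed subset $Z\subseteq\fg_1$, let $\widehat Z$ be the closure of $\iota(Z\times\Gm)$ in $\fg_1\times\fc\times\A^1$, and let $Z_\infty$ be its fiber over $s=0$. Dilation acts on $\fc$ with positive weights, so $Z_\infty\subseteq\cN\times\fc$. For $F\in\bD_c(\ug)$ put $\widetilde F=\iota_\ast(F\boxtimes\C)$. Taking the full nearby cycles of $\widetilde F$ at $s=0$ defines a functor
\[
\Psi:\bD_c(\ug)\longrightarrow\bD_c(\uN\times\fc),
\]
which is exact for the perverse $t$-structures. If $F$ is supported on one fiber $\pi^{-1}(a)$, then $\Psi F=\psi F\boxtimes\delta_a$, where $\psi F\in\bD_c(\uN)$ denotes the nearby cycles of the family of dilates of $F$.

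\begin{lemma}\label{lem:support}
If $S$ is a simple perverse sheaf with support $Z$, then $\Psi S$ has support $Z_\infty$. In particular $\Psi S\ne0$.
\end{lemma}

\begin{proof}
The set $Z_\infty$ contains $\{0\}\times\pi(Z)$, so it is nonempty, and it has pure dimension $\dim Z$. Choose a proper closed subset $Z'\subset Z$ off which $Z$ is smooth and $S$ is a shifted local system. Since $\dim Z'_\infty<\dim Z$, a general point $b$ of any component of $Z_\infty$ lies outside $\widehat{Z'}$. Near $b$, the normalization of $\widehat Z$ is an isomorphism over $s\ne0$. At each preimage of $b$ the normalization is smooth, and $s$ is a positive power of a local analytic coordinate. The Milnor fiber at $b$ is therefore a nonempty disjoint union of contractible sets, on which $\widetilde S$ is a nonzero shifted local system. So $(\Psi S)_b\neq0$.
\end{proof}

\subsection{The components of the nearby cycles}

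\begin{proposition}\label{prop:detect}
Let $F\in\bD_c(\ug)$ and $\xi\in\fT$. Then $(\Psi F)_\xi=0$ if and only if
\[
\Hom^\bullet(I^-_\lambda,i_{a\ast}i_a^!F)=0
\]
for all $a\in\fc$ and all $\lambda$ defining $\xi$.
\end{proposition}

\begin{proof}
Fix $\lambda$. By Lemma \ref{lem:r}(1), it is enough to show that $r^+_\lambda(\Psi F)=0$ if and only if the displayed groups vanish for all $a$.

For $c\in\C^\times$, let $\cL_c$ be the rank one local system on $\Gm$ with monodromy $c$. Let $F_c$ be the $\ast$-extension of $\widetilde F\otimes\cL_c$ to $\fg_1\times\fc\times\A^1$. Writing $T$ for the monodromy of nearby cycles, we have a triangle
\[
F_c|_{s=0}\longrightarrow\Psi F\xrightarrow{\ cT-1\ }\Psi F\longrightarrow .
\]
If $r^+_\lambda(\Psi F)\neq0$, then $T$ has an eigenvalue on one of its stalks. Hence $r^+_\lambda(\Psi F)=0$ if and only if $r^+_\lambda(F_c|_{s=0})=0$ for all $c$.

Let $\Gm$ act on $\fg_1$ through $\mu$, trivially on $\fc$, and with weight $-2N$ on $\A^1$. Then $z$ sends $\iota(y,s)$ to $\iota\bigl((2N\lambda)(z)y,z^{-2N}s\bigr)$. So $\widetilde F$ is equivariant, and Braden's theorem applies to $F_c$. The attracting, fixed and repelling loci are
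\[
(\fm_1+\fu^+)\times\fc\times\{0\},\qquad\fm_1\times\fc\times\{0\},\qquad(\fm_1+\fu^-)\times\fc\times\A^1 .
\]
Restrict Braden's isomorphism to $\{e\}\times\fc$ and take $\rho$-parts. By base change we obtain
\[
r^+_\lambda(F_c|_{s=0})\cong(\fc\times\Gm\to\fc)_\ast\bigl(r^-_\lambda(\widetilde F)\otimes\cL_c\bigr).
\]

Let $R_a$ be the $!$-restriction of $r^-_\lambda(\widetilde F)$ to $\{a\}\times\Gm$. The costalk of the right side at $a$ is $R\Gamma(\Gm,R_a\otimes\cL_c)$. By equivariance, $R_a$ has locally constant cohomology. Considering its lowest cohomology sheaf, we see that these costalks vanish for all $c$ if and only if $R_a=0$. Finally, the costalk of $R_a$ at $s=1$ is $r^-_\lambda(i_{a\ast}i_a^!F)$, and Lemma \ref{lem:r}(2) applies.
\end{proof}

\begin{corollary}\label{cor:X}
\begin{enumerate}
\item If $\Pi^!(F)\cap\Pi_\xi=\emptyset$, then $(\Psi F)_\xi=0$.
\item Let $t$ be a type on an orbit $j:\cO\hookrightarrow\fg_1$. Then $\xi\in X(t)$ if and only if $(\psi j_\ast\tau)_\xi\ne0$ for some $\tau\in t$.
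\item If $\cO$ is nilpotent, then $X(t)$ has one element, namely the Lusztig--Yun block of $IC(\cO,\tau)$ for any $\tau\in t$. In particular, every $\Pi_\xi$ is nonempty.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine the proposition with Lemma \ref{lem:disjoint} for (1), and with \eqref{eq:type} for (2). In (3), $\Gm$-equivariance gives $\psi j_\ast\tau\cong j_\ast\tau$. The objects $j_\ast\tau$ for $\tau\in t$ are indecomposable and pairwise non-orthogonal. So they lie in one Lusztig--Yun block, together with their constituents.
\end{proof}

\subsection{The constructible category}

\begin{theorem}\label{thm:constructible}
For each simple perverse sheaf $S$ on $\ug$ there is a unique linkage class $\beta=\beta(S)$ with $\Pi^\ast(S)\cup\Pi^!(S)\subseteq\Pi_\beta$. Consequently there is an orthogonal decomposition $\bD_c(\ug)=\bigoplus_\beta\bD_c(\ug)_\beta$, where $\bD_c(\ug)_\beta$ consists of the complexes all of whose $\ast$- and $!$-types lie in $\Pi_\beta$.
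\end{theorem}

\begin{proof}
Write $S=IC(Y,\cL)$, where $j:Y\hookrightarrow\fg_1$ is as in Lemma \ref{lem:generic} and all the $I^-_\lambda$ have locally constant cohomology on $Y$. The set $\Pi^!(j_\ast\cL)$ consists of the types of $\cL$, which form one component of $\widetilde Y$. Each $\Pi_\xi$ either contains this set or misses it.

Since $S$ is a constituent of $j_\ast\cL$, Lemma \ref{lem:support} and exactness give $\Psi j_\ast\cL\ne0$. By Corollary \ref{cor:X}(1), some $\Pi_\xi$ contains the types of $\cL$. All such $\xi$ are directly linked; let $\beta(S)$ be their class. The same corollary shows that $\Psi j_\ast\cL$ has components only in $\beta(S)$. Hence $\beta(S)$ is characterized as the class containing all components of the nonzero object $\Psi S$.

If $S'$ is any constituent of $j_\ast\cL$, then $\Psi S'$ is a subquotient of the perverse cohomology of $\Psi j_\ast\cL$. Thus $\beta(S')=\beta(S)$. Now $S$ occurs once in $j_\ast\cL$, and the other constituents have smaller support. Complexes $F$ with $\Pi^!(F)\subseteq\Pi_{\beta(S)}$ form a triangulated subcategory containing $j_\ast\cL$. By induction on the dimension of the support, this subcategory contains the other constituents, and hence it contains $S$.

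The sheaf $\overline{\mathbb D}S$ has the same types on $Y$ as $S$, so it has the same class. Therefore $\Pi^\ast(S)=\Pi^!(\overline{\mathbb D}S)\subseteq\Pi_{\beta(S)}$. By Lemma \ref{lem:disjoint}, simple perverse sheaves of different classes are orthogonal. They generate $\bD_c(\ug)$, so the decomposition follows.
\end{proof}

\section{The Block Decomposition}\label{sec:blocks}

\subsection{The base type of a cuspidal support}
The next lemma will give indecomposability.

\begin{lemma}\label{lem:base}
Let $\xi$, $e$ and $\rho$ be as in Section \ref{sec:prelim}. The irreducible representations of $A(e)$ whose pullback to $\pi_0(Z_{M_0}(e))$ contains $\rho$ lie in a single type $t_\xi$. Moreover, $t_\xi\in\Pi^\ast(S)$ for every $\lambda$ defining $\xi$ and every simple summand $S$ of $I^-_\lambda$.
\end{lemma}

\begin{proof}
Let $H$ be the group attached to the rational cocharacter $h/2$, so that $\fh_n=\fg_n^{h=2n}$. Then $M=Z_H(\nu)$ is a Levi subgroup of $H$. The element $e$ lies in the open orbit $j:\mathring\fh_1\hookrightarrow\fh_1$, and its stabilizer in $H_0=Z_K(h)$ is a maximal reductive subgroup of $K_e$. So types on $\mathring\fh_1$ are the same as types on $Ke$.

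The affine space $e+\fh_1^{\nu>0}$ is contracted to $e$ by $\nu$, so it lies in $\mathring\fh_1$. Hence, for an irreducible representation $\tau$ of $A(e)$, the left adjoint of parabolic induction sends $j_!\tau$ to a complex whose stalk at $e$ is a shift of $\tau$. If $\tau$ contains $\rho$, then by \eqref{eq:clean} there is a nonzero map from $j_!\tau$ to a shift of the induction of $C$. By (L2), this determines the type of $\tau$.

It remains to show that $\rho$ occurs in the stalk $S_e$. Since $\Hom^\bullet(S,I^-_\lambda)\ne0$, adjunction and \eqref{eq:clean} show that $\rho$ occurs in
\[
(q^-_!p^{-\ast}S)_e=H^\ast_c(e+\fu^-,S).
\]
The sheaf $S$ is of geometric origin and $K\times\Gm$-equivariant. Hyperbolic localization preserves purity, so $q^-_!p^{-\ast}S$ is a sum of shifted simple perverse sheaves in the $M_0\times\Gm$-equivariant derived category. On $\mathring\fm_1$ it is thus a sum of shifted local systems. It follows that the $\mu$-equivariant cohomology $H^\ast_{c,\mu}(e+\fu^-,S)^\rho$ is a nonzero free module over $H^\ast(B\Gm)$.

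The only fixed point of $\mu$ in $e+\fu^-$ is $e$, and $\mu$ commutes with $\Gamma$. The localization theorem gives $H^\ast_\mu(\{e\},S)^\rho\ne0$, so $\rho$ occurs in $S_e$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Continuous endofunctors of $\bD(\ug)$ are equivalent to kernels in $\bD(\ug\times\ug)$, and the identity corresponds to $\fK=\Delta_\ast\omega$; see \cite[\S8]{DG} or \cite[\S2]{G2}. We take the second factor to be the target. The diagonal is representable, so $\fK$ lies in $\bD_c(\ug\times\ug)$.

Apply Theorem \ref{thm:constructible} to $(G\times G,\theta\times\theta)$. Its linkage classes are the products $\beta'\times\beta$. Grouping summands according to the second factor gives $\fK=\bigoplus_\beta\fK_\beta$, and hence a decomposition $\mathrm{id}=\bigoplus_\beta\Phi_\beta$. Let $\epsilon_\beta$ be the corresponding idempotent endomorphisms of the identity functor. Define $\bD(\ug)_\beta$ to consist of the objects on which $\epsilon_\beta$ is the identity. By naturality these subcategories are mutually orthogonal, and every object $F$ is the sum of the $\Phi_\beta F\in\bD(\ug)_\beta$.

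We compare this with the constructible decomposition. For an orbit $\cO$, the $!$-restriction of $\fK_\beta$ to $\ug\times\uO$ is an iterated extension of objects $F'\boxtimes\tau$, where the type of $\tau$ lies in $\Pi_\beta$. So for $F\in\bD_c(\ug)$, the summand $\Phi_\beta F$ satisfies $\Pi^!(\Phi_\beta F)\subseteq\Pi_\beta$. Therefore
\[
\bD(\ug)_\beta\cap\bD_c(\ug)=\bD_c(\ug)_\beta .
\]
By Corollary \ref{cor:X}(3), the objects with nilpotent support in this category form $\bigoplus_{\xi\in\beta}\bD_c(\uN)_\xi$. In particular $\bD(\ug)_\beta\ne0$.

Now suppose that $\bD(\ug)_\beta=\bD'\oplus\bD''$ is an orthogonal decomposition. For $t\in\Pi_\beta$, the objects $j_\ast\tau$ with $\tau\in t$ are indecomposable and pairwise non-orthogonal. So they all lie in one of the two summands, and we assign $t$ to that summand. By \eqref{eq:type}, if a constructible complex lies in one summand, then all of its $\ast$-types are assigned to it.

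Each simple summand of $I^-_\lambda$ lies in $\bD'$ or in $\bD''$. By Lemma \ref{lem:base}, all of $\Pi_\xi$ is therefore assigned to the same summand as $t_\xi$. By the definition of linkage, all of $\Pi_\beta$ is assigned to one summand, say $\bD'$. Then $\bD''$ contains no nonzero constructible complex.

The projection of $\bD(\ug)$ onto $\bD''$ has a kernel $\fK''$, which is a summand of $\fK$ and hence constructible. For a point $y:pt\to\ug$, the complex $(y\times\mathrm{id})^!\fK''$ is the projection of $y_\ast\C$. It is constructible and lies in $\bD''$, so it is zero. As this holds for all $y$, we get $\fK''=0$ and $\bD''=0$. \qed

\section{Gradings of Rather Good Order}\label{sec:good}

\subsection{Reduction to Levi subgroups}
In this subsection $\theta$ is arbitrary. Let $L$ be the centralizer in $G$ of a torus of $K$, and put $L_0=(L^\theta)^\circ$. Choose a cocharacter $\kappa$ of that torus with $L=Z_G(\kappa)$, and put $\fn=\fg^{\kappa>0}$. Parabolic induction $\IND$ is pullback followed by pushforward along
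\[
\fl_1/L_0\longleftarrow(\fl_1+\fn_1)/K^{\kappa\ge0}\longrightarrow\ug .
\]
Suppose that $\lambda$ defines a cuspidal support of $L$. Choose a large rational $b$ such that $\lambda\pm b\kappa$ has no integral weight on $\fg/\fl$. Then $\lambda\pm b\kappa$ defines the same pair $(\fm_\ast,\cE)$ as a cuspidal support of $G$, and
\begin{equation}\label{eq:transitive}
\IND(I^\pm_\lambda)\cong I^\pm_{\lambda\pm b\kappa}.
\end{equation}
In particular we obtain a map $\fT_L\to\fT$.

\begin{lemma}\label{lem:levi}
Let $y\in\fl_1$ satisfy $Z_G(y_s)\subseteq L$. Then types on $L_0y$ and on $Ky$ coincide, and for each such type $t$, the set $X(t)$ is the image of $X_L(t)$.
\end{lemma}

\begin{proof}
Let $\Omega_L\subseteq\fl_1$ and $\Omega\subseteq\fg_1$ be the fibers through $y$ of the two quotient maps. By \eqref{eq:fiber}, $\Omega_L/L_0\cong\Omega/K$. For $y'\in\Omega_L$ the operator $\mathrm{ad}\,y'$ is invertible on $\fn$, so $\exp(\fn_0)$ acts simply transitively on $y'+\fn_1$. Hence $(\Omega_L+\fn_1)/K^{\kappa\ge0}$ maps isomorphically to both $\Omega_L/L_0$ and $\Omega/K$. It is open and closed in the preimage of $\Omega/K$, because $\fl_1/\!/L_0\to\fc$ is finite.

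It follows that $F|_{\Omega_L}$ is a summand of $(\IND F)|_\Omega$ for every $F$. By \eqref{eq:transitive} for $I^-$, the set $X(t)$ contains the image of $X_L(t)$.

It also follows that $\IND$ carries the $\ast$-extension of $\tau$ from $L_0y$ to its $\ast$-extension from $Ky$. Nearby cycles commute with smooth pullback and proper pushforward, so $\psi$ commutes with $\IND$. Corollary \ref{cor:X}(2) and \eqref{eq:transitive} for $I^+$ give the reverse inclusion.
\end{proof}

\subsection{Simple factors}\label{sec:typeA}
An inner grading of $SL(V)$ comes from a $\Z/m$-grading of $V$. A \emph{string} of length $d$ starting at $i$ is a nilpotent Jordan block with basis in degrees $i,\dots,i+d-1$. Let $\chi$ be a character of the center, of order $d$. By \cite[0.7]{LY}, the cuspidal supports with central character $\chi$ correspond to the functions $\phi:\Z/m\to\Z_{\ge0}$ satisfying
\begin{equation}\label{eq:strings}
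(1+v+\dots+v^{d-1})\sum_i\phi(i)v^i=\sum_i(\dim V_i)\,v^i\qquad\text{in }\Z[v]/(v^m-1).
\end{equation}
The corresponding element $e$ has $\phi(i)$ strings of length $d$ starting at $i$. If $d$ is prime to $m$, the first factor is not a zero divisor, so there is at most one such support.

For the other simple types we have the following.

\begin{lemma}\label{lem:elliptic}
Let $\fg$ be simple and not of type $A$, let $\theta$ be inner, and let $m$ be prime to the bad primes. If $x\in\fg_1$ is semisimple and nonzero, then $\fz(\fg_x)\cap\fg_0\ne0$.
\end{lemma}

\begin{proof}
We may assume $m>1$. In types $B$, $C$ and $D$, $m$ is odd. Let $c\ne0$ be an eigenvalue of $x$ in the standard representation. The sets $\{\zeta^ic\}$ and $\{-\zeta^ic\}$ are disjoint. Take the operator which is $1$ on the eigenspaces for the first set, $-1$ on those for the second, and $0$ on the others. It is an odd polynomial in $x$ fixed by $\theta$, so it lies in $\fz(\fg_x)\cap\fg_0$.

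In the exceptional types, $\theta$ stabilizes a Cartan subalgebra of $\fg_x$. It acts there by an element $w$ of the Weyl group $W$ with $w^m=1$ and $wx=\zeta x$. So $m$ divides $|W|$, and $[\mathbb Q(\zeta):\mathbb Q]\le8$. This leaves $m=5$ in $E_6$ or $E_7$, and $m=7$ in $E_7$ or $E_8$. In these cases $m^2\nmid|W|$. By Sylow's theorem, $w$ is a Coxeter element of a subsystem $R'$ of type $A_{m-1}$ in the root system $R$.

Suppose that $w$ fixes no nonzero vector in the rational subspace $\fz(\fg_x)$. Then this subspace is the span of $R'$. So $R'$ and the root system $R''$ of $\fg_x$ are orthogonal, and together they span a sublattice of finite index $n$ in the root lattice. Comparing discriminants gives $m\cdot\mathrm{disc}(R'')=n^2\,\mathrm{disc}(R)$. As $\mathrm{disc}(R)\le3$, the prime $m$ divides $n$. But the index of a sublattice spanned by roots is a product of bad primes \cite[I.4]{SS}, a contradiction.
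\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
We first show that $X(t)$ has at most one element, for every type $t$ on an orbit $Ky$. Put $x=y_s$, and let $L$ be the centralizer of the torus of $K$ with Lie algebra $\fz(\fg_x)\cap\fg_0$. Then $Z_G(x)\subseteq L$, and $\theta$ is inner on $L$. By Lemma \ref{lem:levi} it suffices to consider $X_L(t)$. Passing to the cover $Z(L)^\circ\times\prod L_i$, with $L_i$ simply connected and quasi-simple, we have $X_L(t)=\prod X_{L_i}(t_i)$.

By the choice of $L$, the space $\fz(\fg_x)\cap\fg_0$ meets each $\fl_i$ trivially. If $L_i$ is not of type $A$, Lemma \ref{lem:elliptic} shows that the component of $y$ in $\fl_i$ is nilpotent. Then $X_{L_i}(t_i)$ has one element by Corollary \ref{cor:X}(3).

If $L_i$ is of type $A$, all members of $X_{L_i}(t_i)$ have the central character of $t_i$. This character factors through $Z(L)/Z(L)^\circ$, which is a quotient of $Z(G)/Z(G)^\circ$. So its order is prime to $m$, and there is at most one such member by Section \ref{sec:typeA}. Thus linkage is trivial.

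By Theorem \ref{thmA}, it remains to identify $\fT$ with the stated set of cuspidal data. Let $(\fm_\ast,\cE)$ be a cuspidal support, with triple $(e,h,f)$, and now put $L=Z_G(Z(M)^\circ)$. Then $M=(L^\sigma)^\circ$, where
\[
\sigma=\theta\circ\Ad\exp(-\pi ih/m)\in L_{ad},\qquad\sigma^m=\Ad h(-1).
\]
The groups $M$ and $L$ have the same connected center, so $\sigma$ is isolated in $L_{ad}$. Its order in each simple factor is therefore $1$ or a coefficient of the highest root, and so is a product of bad primes. As $\sigma^{2m}=1$, we get $\sigma^2=1$.

If $\sigma\ne1$, then $2$ is bad, $m$ is odd, and $\sigma=\Ad h(-1)$. In that case $Z_L(h)\subseteq M$, so $e$ is distinguished in $\fl$. Distinguished elements are even, which contradicts $\sigma\ne1$. Hence $M=L$, and $(L,\cE)$ is a cuspidal datum satisfying the conditions of the theorem.

Conversely, let $(L,\cE)$ satisfy those conditions. Choose $e\in\fl_1$ in the orbit of $\cE$, and a graded triple $(e,h,f)$ in $\fl$. Define $\sigma$ as above. Since $e$ is distinguished, $\sigma^m=1$. Moreover $\sigma$ lies in $Z_{L_{ad}}(e,h,f)$, a finite group whose order is a product of bad primes \cite[III.3]{SS}. So $\sigma=1$. For a generic rational cocharacter $\nu$ of $Z(L)^\circ$, the cocharacter $h/2+\nu$ then defines a cuspidal support with underlying pair $(L,\cE)$.

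Two choices of the triple are conjugate under an element of $L_{ad}$. This element commutes with $\theta$, because $\theta=\Ad\exp(\pi ih/m)$ on $L$ for both choices. We claim that $L_{ad}^\theta$ is connected. Its component group embeds in $Z(L_{sc})$ and is killed by $m$ \cite[II.4]{SS}. For a factor $SL_d$ of $L_{sc}$, the central character of $\cE$ is faithful, so $d$ divides $|Z(L)/Z(L)^\circ|$. The orders of the centers of the other factors are products of bad primes. So $|Z(L_{sc})|$ is prime to $m$, which proves the claim. The conjugating element therefore lifts to $L_0$, and the cuspidal support is unique up to $K$-conjugacy. \qed

\section{Linked Cuspidal Supports}\label{sec:linked}

The group $Z(G)\cap K$ acts on each $I^\pm_\lambda$ by the central character of $\cE$, and it maps into $A^\flat(y)$ for all $y$. So linked supports have the same central character. We prove the converse in two situations.

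\subsection{Proof of Theorem \ref{thmC}}
Let $x\in\fg_1$ be semisimple with finite stabilizer. Then $\theta$ has no fixed vector in the reductive algebra $\fg_x$, which is therefore a Cartan subalgebra. So the discriminant of $\fg$ restricts to a nonzero homogeneous invariant $\delta$ on $\fg_1$. Over $\delta\ne0$ the fibers of $\pi$ are single orbits, and $\dim\fc=\dim\fg_1-\dim K$.

\begin{lemma}\label{lem:full}
Each $\Pi_\beta$ contains a type on a regular semisimple orbit.
\end{lemma}

\begin{proof}
Let $\Sigma\subseteq T^\ast\fg_1$ be the zero scheme of the moment map. Its fiber over any point of $\fc$ is a finite union of conormal bundles, so it has dimension $\dim\fg_1$. Hence $\Sigma$ has codimension $\dim K$, and $\Sigma\cap\{\delta=0\}$ has codimension $\dim K+1$. The components of the moment map, followed by $\delta$, therefore form a regular sequence.

For a finite-dimensional representation $V$ of $K$, consider the equivariant $D$-module $P_V=\mathfrak D_{\fg_1}\otimes_{U\fk}V$. With the order filtration, the associated graded of its Chevalley--Eilenberg complex is a Koszul resolution, so $\mathrm{gr}\,P_V=\C[\Sigma]\otimes V$. Thus $\delta$ acts injectively on $P_V$.

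The block $\bD(\ug)_\beta$ contains a simple module, which is a quotient of some $P_V$. So the summand $\Phi_\beta P_V$ is nonzero, and it remains nonzero where $\delta\ne0$. Hence $\fK_\beta$ does not vanish over the regular semisimple locus of the second factor. This proves the lemma.
\end{proof}

For a stable grading of a simple Lie algebra, $\fg_1$ contains a regular nilpotent element $e$ \cite[\S5]{RLYG}. Its orbit is open in $\cN$, and $A(e)=Z(G)\cap K$. For a character $\chi$ of this group, let $\xi_\chi$ be the Lusztig--Yun block of $IC(Ke,\chi)$.

Let $t$ be a type on a regular semisimple orbit $\cO$, let $\tau\in t$, and let $\chi$ be its central character. Since $\cO$ is a fiber of the flat map $\pi$, the limit of its dilates is all of $\cN$. By Lemma \ref{lem:support}, $\psi j_\ast\tau$ is nonzero on $Ke$, so it has $IC(Ke,\chi)$ as a constituent. Corollary \ref{cor:X}(2) gives $\xi_\chi\in X(t)$.

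By Lemma \ref{lem:full}, every linkage class therefore contains some $\xi_\chi$. For distinct $\chi$ these lie in distinct classes. \qed

\subsection{Proof of Theorem \ref{thmD}}
Fix a central character $\chi$ of order $d$, and put $g=\gcd(d,m)$ and $k=d/g$. Let $\phi_a$ be the indicator function of the coset $a+g\Z$ in $\Z/m$. Evaluating \eqref{eq:strings} at $m$th roots of unity shows that the difference of two solutions is $g$-periodic with sum zero. Any two solutions are thus connected by moves from $\phi+\phi_a$ to $\phi+\phi_b$ with $\phi\ge0$. We show that for fixed $\phi$, all the supports $\phi+\phi_a$ lie in one set $X(t)$. We may assume $g>1$.

Write $V=U\oplus U'$, where $U=\C[v]/(v^m-1)^k$ has dimension $k$ in each degree. Let $y_1$ be multiplication by $v$ on $U$. Let $y_2$ be the sum of strings of length $d$ on $U'$ prescribed by $\phi$. Put $y=y_1+y_2$ and $L=S(GL(U)\times GL(U'))$, so that $Z_G(y_s)\subseteq L$. The group $A(y)$ is a quotient of the center of $G$, of order $d$ if $U'\ne0$ and of order $km$ otherwise. So $\chi$ defines a type $t$ on $Ky$.

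Let $t_1$ and $t_2$ be the corresponding types for $SL(U)$ and $SL(U')$, omitting $t_2$ if $U'=0$. Their central characters $\chi_1,\chi_2$ have order $d$. By Lemma \ref{lem:levi}, $X(t)$ is the image of $X(t_1)\times X(t_2)$. By Lemma \ref{lem:base}, $\phi\in X(t_2)$. It remains to prove that $\phi_a\in X(t_1)$ for every $a$.

For $s\ne0$, the element $sy_1$ is conjugate to multiplication by $v$ on $\C[v]/(v^m-s^m)^k$. Since $v$ is invertible there, we may place the generator in any degree $a$. Letting $s\to0$ gives the regular nilpotent element $e_a$ consisting of one string starting at $a$. Its orbit is open in the nilpotent cone. By Lemma \ref{lem:support}, the simple perverse sheaf attached to this orbit and $\chi_1$ is a constituent of the nearby cycles attached to $t_1$.

The element $e_a$ preserves a unique flag with steps of dimension $d$. The subquotients are strings starting at $a,a+d,a+2d,\dots$, and these degrees run once through $a+g\Z$. So the parabolic induction of the cuspidal sheaf for $\phi_a$, along the stabilizer of this flag, has nonzero stalk at $e_a$. The simple sheaf above therefore lies in the Lusztig--Yun block $\phi_a$. Corollary \ref{cor:X}(2) gives $\phi_a\in X(t_1)$. \qed

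\subsection{The hypothesis of Theorem \ref{thmB}}\label{sec:sharp}
Let $G$ be of type $G_2$, $F_4$ or $E_8$, and let $(e,h,f)$ be a triple for the orbit carrying its cuspidal local system $\cE$. The eigenspaces of $h$ for the eigenvalues $0,2,4,\dots$ have dimensions
\[
(4,4,1),\qquad(12,12,6,2),\qquad(40,40,30,20,10,4)
\]
respectively. Let $m$ be any bad prime and put $\theta=\Ad\exp(\pi ih/m)$. In each of the seven cases, these numbers give
\[
\dim\fc\ge\dim\fg_1-\dim\fg_0=\rk(G)/(m-1).
\]
For a general semisimple $x\in\fg_1$, the space $\fz(\fg_x)$ is a rational representation of $\theta$ whose $\zeta$-eigenspace has dimension $\dim\fc$. So it is a Cartan subalgebra without fixed vectors, and the grading is stable.

By Theorem \ref{thmC}, $\bD(\ug)$ is indecomposable. Yet both $(G,\cE)$ and the trivial datum on a maximal torus of $K$ satisfy the conditions in Theorem \ref{thmB}. So for these groups no bad prime can be dropped from the hypothesis.

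Similarly, for the symmetric pair $(Sp_{2n},GL_n)$, every cuspidal datum of $Sp_{2n}$ has a conjugate satisfying those conditions. The number of these data is unbounded as $n$ grows, while there are always exactly two blocks.

\end{document}
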